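\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\vol}{{\operatorname{vol}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defini}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Beurling-Landau's density by counting dimensions]{Beurling-Landau's density on compact manifolds by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact Riemannian manifold, the eigenfunctions of the Laplacian with
frequency at most $L$ span an analogue of the Paley-Wiener space.
Ortega-Cerd\`a and Pridhnani showed that the Marcinkiewicz-Zygmund (M-Z) and
interpolating families of these spaces obey Landau's density conditions. We give
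a short proof of their theorem, separation statements included, that uses neither
reproducing kernels nor concentration operators. Each density bound comes from
solving a linear system with more unknowns than equations and applying a high
power of the Laplacian to the solution.
\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $(M,g)$ is a closed connected smooth Riemannian manifold of dimension
$m\geq 2$, with distance $d_M$, volume element $dV$ and Laplacian $\Delta_M$. Fix
real eigenfunctions $\phi_i$ that form an orthonormal basis of $L^2(M)$,
\[
\Delta_M\phi_i=-\lambda_i^2\phi_i,\qquad 0=\lambda_1\leq\lambda_2\leq\cdots.
\]
For $L\geq 1$, the space of functions of bandwidth $L$ and its dimension are
\[
E_L=\operatorname{span}\{\phi_i:\ \lambda_i\leq L\},\qquad k_L=\dim E_L.
\]

Landau \cite{Lan} found the critical density for sampling and interpolation of
band-limited functions on $\R^m$. Marzo \cite{Mar} did the same for $E_L$ on the
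sphere, and Ortega-Cerd\`a and Pridhnani \cite{OP} on an arbitrary $M$. Our purpose
is to give a simpler proof of the main theorem of \cite{OP}. The terms in its
statement are recalled in Section~\ref{secdef} and Definition~\ref{defdensity}.

\begin{thm}[Ortega-Cerd\`a and Pridhnani]\label{main}
Every $L^2$-\textup{M-Z} family $\Z$ in $M$ contains a uniformly separated
$L^2$-\textup{M-Z} family $\tilde\Z$ with
\[
D^-(\tilde\Z)\geq 1.
\]
Every $L^2$-interpolating family $\Z$ in $M$ is uniformly separated and satisfies
\[
D^+(\Z)\leq 1.
\]
\end{thm}

The idea is the following. A smooth function $u$ that vanishes on the $L$-th level
of an M-Z family satisfies
\[
\|u\|_{L^2(M)}\leq C\,\|(L^{-2}\Delta_M)^Nu\|_{L^2(M)}
\]
for every $N\geq m$, with $C$ \emph{independent of $N$}. If a small cube contains
too few points of the family, then some trigonometric polynomial with frequencies
at most $L/\theta$, where $\theta>1$, vanishes on all of them. Cutting it off gives
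a function $u$ that $(L^{-2}\Delta_M)^N$ shrinks by a factor of about $\theta^{-2N}$,
and this beats the constant $C$ when $N$ is large. For interpolating families, the
trigonometric polynomials and the functions of $E_L$ exchange roles.

The proof needs only the Sobolev embedding, elliptic regularity and Fourier series.
The leading term of Weyl's law is also used, but only because $k_L$ appears as a
normalization in the definitions.

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $M$ and on the
family of points under study, and $A\simeq B$ if also $B\lesssim A$. The open balls
of $(M,g)$ are denoted by $B(\xi,r)$ and those of $\R^m$ by $\B(x,r)$. Functions are
complex valued. This does not affect the notions studied, since $E_L$ is closed
under taking real and imaginary parts.

\section{Estimates associated to $E_L$}\label{secest}

We take three classical facts for granted (see \cite[Chapters 4, 5 and 8]{Tay}).
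\begin{enumerate}
\item The Sobolev embedding: on a ball of $\R^m$, the $H^{2m}$ norm controls the
$C^1$ norm.
\item Elliptic regularity: for every integer $j\geq 0$ and $u\in C^\infty(M)$, the
$j$-th covariant derivative satisfies
$\|\nabla^ju\|_{L^2(M)}\leq C_j\|(1-\Delta_M)^{j/2}u\|_{L^2(M)}$.
\item Weyl's law: $k_L\sim c_m\vol(M)L^m$ as $L\to\infty$, where
$c_m=|\B(0,1)|/(2\pi)^m$. Since $k_L\geq1$, it follows that $k_L\simeq L^m$ for all
$L\geq 1$.
\end{enumerate}

It is convenient to make the bandwidth equal to $1$ by working on the dilated
manifold $M_L=(M,L^2g)$. From now on, \emph{the distance $d$, the Laplacian $\Delta$,
the length $|\cdot|$ of a tensor and the $L^2$ norm $\|\cdot\|$ are those of $M_L$}.
Thus
\[
d=Ld_M,\qquad \Delta=L^{-2}\Delta_M,\qquad \|u\|^2=\int_M|u|^2\,L^mdV,
\]
and the balls of $M_L$ are $B_L(\xi,r)=B(\xi,r/L)$. The elliptic estimate becomes
\begin{equation}\label{elliptic}
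\|\nabla^ju\|\leq C_j\|(L^{-2}-\Delta)^{j/2}u\|\leq C_j\|(1-\Delta)^{j/2}u\|,
\end{equation}
with the same constants for all $L\geq 1$.

The eigenvalues of $-\Delta$ are at most $1$ on $E_L$. Hence, for all $j\geq0$ and
with new constants $C_j$,
\begin{equation}\label{low}
\|\Delta^jf\|\leq\|f\|,\qquad \|\nabla^jf\|\leq C_j\|f\|\qquad (f\in E_L).
\end{equation}
On the orthogonal complement they are larger than $1$. So if a smooth function is
decomposed as $u=f+h$ with $f\in E_L$ and $h\perp E_L$, then
\begin{equation}\label{high}
\|h\|+\|\Delta^mh\|\leq 2\|\Delta^Nu\|\qquad\text{for every } N\geq m.
\end{equation}

Fix $0<r_0\leq 1$ smaller than the injectivity radius of $M$. For each $\xi\in M$,
identify $T_\xi M$ isometrically with $\R^m$. The \emph{chart at $\xi$} is the map
\[
x\mapsto\exp_\xi(x/L),\qquad |x|<r_0L,
\]
where $\exp$ is the exponential map of $g$. We use it to regard subsets of $\R^m$
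and compactly supported functions on $\R^m$ as living on $M$, once $L$ is large
enough. It identifies $\B(0,R)$ with $B_L(\xi,R)$.

In this chart the metric of $M_L$ is $g_{ij}(x/L)$, where $g_{ij}$ is the matrix of
$g$ in normal coordinates at $\xi$. By compactness, this matrix, its inverse and
their derivatives of each order are bounded uniformly in $L$ and $\xi$. As
$L\to\infty$, it converges to $\delta_{ij}$ with all its derivatives, uniformly in
$\xi$ and on bounded sets of $x$.

For a finite family $X$ of points, with repetitions allowed and counted, put
$\|u\|_X^2=\sum_{z\in X}|u(z)|^2$. The first lemma is a standard inequality of
Plancherel-P\'olya type (compare \cite{Pes04,Pes17}).

\begin{lemma}\label{PP}
If every ball $B_L(\xi,1)$ contains at most $n$ points of $X$, then
\[
\|u\|_X+\|\nabla u\|_X\lesssim\sqrt n\,\bigl(\|u\|+\|\Delta^mu\|\bigr)
\qquad(u\in C^\infty(M)).
\]
In particular, $\sup|u|+\sup|\nabla u|\lesssim\|u\|+\|\Delta^mu\|$.
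\end{lemma}

\begin{proof}
The Sobolev embedding on $\B(0,r_0)$, in the chart at $z$, gives
\[
|u(z)|^2+|\nabla u(z)|^2\lesssim\sum_{j\leq 2m}\int_{B_L(z,1)}|\nabla^ju|^2\,L^mdV.
\]
Sum over $z\in X$. Each point of $M$ lies in at most $n$ of the balls, and by
\eqref{elliptic} we have $\|\nabla^ju\|\lesssim\|u\|+\|\Delta^mu\|$ for $j\leq 2m$.
\end{proof}

The second lemma compares $M_L$ with flat space. We denote by $\nabla_0$, $\Delta_0$
and $\|\cdot\|_0$ the derivative, the Laplacian and the $L^2$ norm of $\R^m$.

\begin{lemma}\label{flat}
Given a bounded open set $\Omega\subset\R^m$ and an integer $j\geq 0$, there is
$L_0$ such that, for $L\geq L_0$ and in the chart at any point,
\[
\tfrac12\|\Delta_0^ju\|_0\leq\|\Delta^ju\|\leq 2\|\Delta_0^ju\|_0
\qquad(u\in C_c^\infty(\Omega)).
\]
\end{lemma}

\begin{proof}
The operator $\Delta^j-\Delta_0^j$ has order at most $2j$. As $L\to\infty$, its
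coefficients tend to $0$ and the volume density tends to $1$, uniformly on $\Omega$
and in the center of the chart. It remains to note that
$\|\partial^\alpha u\|_0\leq C_{\Omega,j}\|\Delta_0^ju\|_0$ for $|\alpha|\leq 2j$.
This holds by Plancherel's theorem when $|\alpha|=2j$, and then by Poincar\'e's
inequality for the lower orders.
\end{proof}

\section{Definitions and notation}\label{secdef}

The definitions are those of \cite{OP}. A \emph{triangular family}
$\Z=\{\Z(L)\}_{L\geq1}$ consists of a finite family $\Z(L)$ of points of $M$ for
each $L$.

\begin{defini}
We call $\Z$ \textbf{uniformly separated} if, for some $s>0$ and all $L$, any two
members $z,z'$ of $\Z(L)$ satisfy $d_M(z,z')\geq s/L$, that is, $d(z,z')\geq s$.
\end{defini}

\begin{remark}
For such a family, comparing volumes shows that $\#(\Z(L)\cap B_L(\xi,1))\lesssim1$.
Lemma~\ref{PP} then gives
\begin{equation}\label{PPsep}
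\|u\|_{\Z(L)}\lesssim\|u\|+\|\Delta^mu\|\qquad(u\in C^\infty(M)).
\end{equation}
\end{remark}

\begin{defini}
We call $\Z$ an $L^2$-\textbf{Marcinkiewicz-Zygmund} (M-Z) family if
\[
\int_M|f|^2dV\simeq\frac1{k_L}\sum_{z\in\Z(L)}|f(z)|^2\qquad(L\geq1,\ f\in E_L).
\]
\end{defini}

\begin{remark}
Since $k_L\simeq L^m$, this says that $\|f\|\simeq\|f\|_{\Z(L)}$ on $E_L$.
\end{remark}

\begin{defini}
We call $\Z$ an $L^2$-\textbf{interpolating} family if, whenever vectors
$c_L\in\C^{\Z(L)}$ satisfy $\sup_Lk_L^{-1}\|c_L\|_{\Z(L)}^2<\infty$, there are
$f_L\in E_L$ with $f_L=c_L$ on $\Z(L)$ and $\sup_L\int_M|f_L|^2dV<\infty$.
\end{defini}

In \cite{OP} one also asks that $\#\Z(L)\geq k_L$ for M-Z families and
$\#\Z(L)\leq k_L$ for interpolating ones. Both conditions are automatic, because the
restriction map $E_L\to\C^{\Z(L)}$ is injective in the first case and surjective in
the second.

\section{Interpolating and M-Z families}

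Here we prove the separation statements of Theorem~\ref{main}, along the usual lines
(compare \cite{Mar,OP}), and the inequality announced in the introduction.

\subsection{Interpolating families}

\begin{prop}\label{interp}
An $L^2$-interpolating family $\Z$ is uniformly separated. Moreover, there are linear
maps $T_L:\C^{\Z(L)}\to E_L$ such that $T_Lc=c$ on $\Z(L)$ and
$\|T_Lc\|\lesssim\|c\|_{\Z(L)}$.
\end{prop}

\begin{proof}
Let $T_Lc$ be the interpolant of $c$ of least norm, which depends linearly on $c$.
Choose unit vectors $c_L$ with $\|T_Lc_L\|=\|T_L\|$. By definition, the data
$k_L^{1/2}c_L$ have interpolants $f_L$ with $\|f_L\|^2\lesssim L^m$. Therefore
$k_L\|T_L\|^2\leq\|f_L\|^2\lesssim L^m$, and so $\|T_L\|\lesssim1$.

Given two members $z,z'$ of $\Z(L)$, we can now find $f\in E_L$ with $f(z)=1$,
$f(z')=0$ and $\|f\|\lesssim 1$. By Lemma~\ref{PP} and \eqref{low},
$1\leq d(z,z')\sup|\nabla f|\lesssim d(z,z')$.
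\end{proof}

\subsection{Marcinkiewicz-Zygmund families}

\begin{prop}\label{subfamily}
An $L^2$-\textup{M-Z} family $\Z$ contains a uniformly separated $L^2$-\textup{M-Z}
family.
\end{prop}

\begin{proof}
We first show that there is an $n$ such that
\begin{equation}\label{bounded}
\#(\Z(L)\cap B_L(\xi,2))\leq n\qquad(L\geq1,\ \xi\in M).
\end{equation}
Fix $\chi\in C_c^\infty(\R^m)$ equal to $1$ on $\B(0,2)$. For $b\geq1$, consider
$u(x)=\chi(x/b)$ in the chart at $\xi$, and write $u=f+h$ as in \eqref{high}. By
Lemma~\ref{PP}, \eqref{high} and Lemma~\ref{flat}, for $L\geq L_0(b)$ we have
\[
\sup|h|\lesssim\|\Delta^mu\|\leq2\|\Delta_0^mu\|_0\lesssim b^{-3m/2},
\qquad \|f\|\leq\|u\|\lesssim b^{m/2}.
\]
Fix $b$ so large that $\sup|h|\leq1/2$. Then $|f|\geq1/2$ on $B_L(\xi,2)$, and
\eqref{bounded} follows for $L\geq L_0(b)$ from $\|f\|_{\Z(L)}\lesssim\|f\|$. For
$L<L_0(b)$, the same inequality applied to the constant function $1$ bounds
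$\#\Z(L)$.

Now let $0<\delta<1$, and let $\tilde\Z(L)$ be a maximal subfamily of $\Z(L)$ whose
mutual distances in $M_L$ are at least $\delta$. For each $z\in\Z(L)$ pick
$\tilde z\in\tilde\Z(L)$ with $d(z,\tilde z)<\delta$. Given $f\in E_L$, there is a
point $w_z$ on a shortest geodesic from $z$ to $\tilde z$ such that
\[
|f(z)|\leq|f(\tilde z)|+\delta|\nabla f(w_z)|.
\]
By \eqref{bounded}, each member of $\tilde\Z(L)$ is picked at most $n$ times, and
each ball $B_L(\xi,1)$ contains at most $n$ points of the family
$W=(w_z)_{z\in\Z(L)}$. Lemma~\ref{PP} and \eqref{low} give
\[
\|f\|\lesssim\|f\|_{\Z(L)}\leq\sqrt n\,\|f\|_{\tilde\Z(L)}+\delta\|\nabla f\|_W
\lesssim\|f\|_{\tilde\Z(L)}+\delta\|f\|,
\]
with constants independent of $\delta$. For small $\delta$ the last term is absorbed,
so $\|f\|\lesssim\|f\|_{\tilde\Z(L)}$. The reverse inequality is inherited from $\Z$.
\end{proof}

\begin{prop}\label{poincare}
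Let $\Z$ be a uniformly separated $L^2$-\textup{M-Z} family. If $u\in C^\infty(M)$
vanishes on $\Z(L)$, then
\[
\|u\|\lesssim\|\Delta^Nu\|\qquad\text{for every } N\geq m,
\]
with a constant independent of $L$ and $N$.
\end{prop}

\begin{proof}
Write $u=f+h$ as in \eqref{high}. Since $f=-h$ on $\Z(L)$, we have
$\|f\|\lesssim\|h\|_{\Z(L)}$. By \eqref{PPsep} and \eqref{high},
\[
\|u\|\lesssim\|h\|_{\Z(L)}+\|h\|\lesssim\|h\|+\|\Delta^mh\|\leq2\|\Delta^Nu\|.\qedhere
\]
\end{proof}

\section{Beurling-Landau density}

\begin{defini}\label{defdensity}
For a triangular family $\Z$, set
\[
\rho_L(\xi,R)=\frac{\#(\Z(L)\cap B(\xi,R/L))}{k_L\,\vol(B(\xi,R/L))/\vol(M)}.
\]
The lower and upper \textbf{Beurling-Landau densities} of $\Z$ are
\begin{align*}
D^-(\Z)&=\liminf_{R\to\infty}\,\liminf_{L\to\infty}\,\inf_{\xi\in M}\rho_L(\xi,R),\\
D^+(\Z)&=\limsup_{R\to\infty}\,\limsup_{L\to\infty}\,\sup_{\xi\in M}\rho_L(\xi,R).
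\end{align*}
\end{defini}

\begin{remark}
By Weyl's law and the convergence of the metric in the charts, for fixed $R$ we have
\begin{equation}\label{denominator}
\lim_{L\to\infty}k_L\frac{\vol(B(\xi,R/L))}{\vol(M)}=c_m|\B(0,R)|,
\qquad\text{uniformly in }\xi.
\end{equation}
\end{remark}

In view of Propositions~\ref{interp} and \ref{subfamily}, Theorem~\ref{main} is a
consequence of the following statement.

\begin{thm}\label{density}
Let $\Z$ be uniformly separated. Then $D^-(\Z)\geq1$ if $\Z$ is $L^2$-\textup{M-Z},
and $D^+(\Z)\leq1$ if $\Z$ is $L^2$-interpolating.
\end{thm}

The proof in \cite{OP} follows Landau's method. It counts the large eigenvalues of a
smoothed concentration operator, using H\"ormander's pointwise Weyl law \cite{Hor} and
the off-diagonal decay of smooth spectral kernels. In $\R^m$, shorter proofs were found
by Gr\"ochenig and Razafinjatovo \cite{GR}, who adapted the comparison method of
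Ramanathan and Steger \cite{RS}, and by Nitzan and Olevskii \cite{NO}. The last
argument was extended in \cite{FGHKR} to spaces with a localized reproducing kernel.
For operators with variable coefficients, the work then lies in proving the
localization, as Gr\"ochenig and Klotz \cite{GK} do for a class of elliptic operators
on $\R^m$. Another route is to rescale and pass to a limiting Paley-Wiener space, as
Huang \cite{Hua} does for polynomials on convex bodies. The argument below needs no
information on the kernel, on or off the diagonal, and it does not appeal to Landau's
theorem.

Several of its ingredients are borrowed. Choosing a function that vanishes at the
nearby points by counting dimensions goes back to Landau \cite{Lan}. The comparison
with a lattice is in the spirit of \cite{RS,GR}, and the division into cubes is that
of the classical proof of Weyl's law. Inequalities like the one in
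Proposition~\ref{poincare}, with high powers of the Laplacian, are due to Pesenson for
sufficiently dense sets, and he used them to compare numbers of points and of
eigenvalues up to constant factors \cite{Pes04,Pes17}. The observation made here is
that the M-Z property by itself gives such an inequality with a constant independent
of $N$, that this forces the sharp density, and that the same device handles
interpolation. Unlike \cite{Lan,NO}, the method relies on the band being defined by a
differential operator, and we do not claim it for general spectra.

\subsection{Proof of the main result}

Fix $1<\theta<2$. By a cube $Q$ we mean a closed cube of $\R^m$ with sides parallel to
the axes, and $\theta Q$ is the open cube with the same center and $\theta$ times the
side. Let
\[
\nu(r)=\#\{k\in\mathbb Z^m:\ 2\pi|k|\leq r\},\qquad\text{so that}\qquad
\nu(r)\sim c_mr^m\quad(r\to\infty).
\]
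The Fourier basis of a cube of side $a$ consists of the exponentials
$e^{i\omega\cdot x}$ with $\omega\in\frac{2\pi}{a}\mathbb Z^m$. Exactly $\nu(ta)$ of
them have $|\omega|\leq t$.

The theorem follows from two bounds for the number of points in a cube, which are
proved in Section~\ref{sectech}. In both, $a_0$ depends only on $M$, $\Z$ and $\theta$,
while $L_0$ may also depend on $Q$.

\begin{lemma}\label{cubeMZ}
Let $\Z$ be a uniformly separated $L^2$-\textup{M-Z} family. There is $a_0$ such that
every cube $Q$ of side $a\geq a_0$ satisfies
\[
\#(\Z(L)\cap\theta Q)\geq\nu(a/\theta)
\]
for all $L$ beyond some $L_0$, in the chart at any point of $M$.
\end{lemma}

\begin{lemma}\label{cubeinterp}
Let $\Z$ be an $L^2$-interpolating family. There is $a_0$ such that every cube $Q$ of
side $a\geq a_0$ satisfies
\[
\#(\Z(L)\cap Q)\leq\nu(\theta^2a)
\]
for all $L$ beyond some $L_0$, in the chart at any point of $M$.
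\end{lemma}

\begin{proof}[Proof of Theorem~\ref{density}]
Let $\Z$ be M-Z and fix $a\geq a_0$. As $R\to\infty$, the ball $\B(0,R)$ contains
$(1+o(1))|\B(0,R)|/(\theta a)^m$ disjoint open cubes of side $\theta a$. For fixed $R$
they are finitely many, so Lemma~\ref{cubeMZ} applies to all of them once $L$ is large.
Together with \eqref{denominator}, this gives
\[
D^-(\Z)\geq\frac{\nu(a/\theta)}{c_m(\theta a)^m}.
\]
The right-hand side tends to $\theta^{-2m}$ as $a\to\infty$.

If $\Z$ is interpolating, we instead cover $\B(0,R)$ by $(1+o(1))|\B(0,R)|/a^m$ cubes
of side $a$. Lemma~\ref{cubeinterp} and \eqref{denominator} give
\[
D^+(\Z)\leq\frac{\nu(\theta^2a)}{c_ma^m},
\]
and the right-hand side tends to $\theta^{2m}$ as $a\to\infty$. In both cases we finish
by letting $\theta\to1$.
\end{proof}

\subsection{Technical results}\label{sectech}

Fix a smooth function $0\leq\psi_1\leq1$ with compact support in
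$(-\theta/2,\theta/2)^m$ and equal to $1$ on $[-1/2,1/2]^m$. Given a cube $Q$ with
center $y$ and side $a\geq1$, put $\psi(x)=\psi_1((x-y)/a)$. Then $\psi=1$ on $Q$, its
support lies in $\theta Q$, and each of its derivatives of positive order is $O(1/a)$.
The same bound holds for its covariant derivatives in any chart that contains
$\theta Q$, by the uniform bounds on the metric.

Let $N\geq m$. Below, $C_N$ denotes constants that depend only on $N$, $\theta$, $M$
and $\Z$, whereas \emph{the constants implicit in $\lesssim$ do not depend on $N$}.
Since $\Delta^N$ is a contraction of $\nabla^{2N}$, the Leibniz rule gives, for any
smooth $v$,
\begin{equation}\label{leibniz}
|\Delta^N(\psi v)|\leq|\Delta^Nv|+\frac{C_N}{a}\sum_{j<2N}|\nabla^jv|
\qquad\text{on }\theta Q,
\end{equation}
and likewise for $\Delta_0$ and $\nabla_0$. In both proofs we take $L_0$ such that
Lemma~\ref{flat} holds on $\Omega=\theta Q$ for $j=0$, $m$ and $N$. The exponent $N$
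will be chosen in terms of $\theta$, $M$ and $\Z$ alone.

\begin{proof}[Proof of Lemma~\ref{cubeMZ}]
Suppose that $\#(\Z(L)\cap\theta Q)<\nu(a/\theta)$ for some $L\geq L_0$ and some chart.
The trigonometric polynomials
\[
p(x)=\sum_{\omega\in\frac{2\pi}{a}\mathbb Z^m,\ |\omega|\leq1/\theta}
\beta_\omega e^{i\omega\cdot x}
\]
form a space of dimension $\nu(a/\theta)$. Hence one of them vanishes on
$\Z(L)\cap\theta Q$ and has $\int_Q|p|^2dx=1$. The function $u=\psi p$ then vanishes on
the whole of $\Z(L)$, and $\|u\|_0\geq1$.

The cube $\theta Q$ is covered by $2^m$ cubes of side $a$, and $p$ has period $a$ in
each variable. By Parseval's identity,
\[
\int_{\theta Q}|\Delta_0^Np|^2dx\leq2^m\theta^{-4N},\qquad
\int_{\theta Q}|\nabla_0^jp|^2dx\leq2^m\quad(j\geq0).
\]
Lemma~\ref{flat}, Proposition~\ref{poincare} and the Euclidean form of \eqref{leibniz}
now give
\[
1\lesssim\|u\|\lesssim\|\Delta^Nu\|\leq2\|\Delta_0^Nu\|_0
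\lesssim\theta^{-2N}+\frac{C_N}{a}.
\]
In other words,
\begin{equation}\label{absurd}
1\leq C\theta^{-2N}+\frac{C_N}{a},
\end{equation}
where $C$ depends only on $M$ and $\Z$. Choose $N\geq m$ with $C\theta^{-2N}<1/2$, and
then $a_0=\max(1,2C_N)$. For $a\geq a_0$, the inequality \eqref{absurd} is false.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cubeinterp}]
Suppose that $\#(\Z(L)\cap Q)>\nu(\theta^2a)$ for some $L\geq L_0$ and some chart. For
data $c\in\C^{\Z(L)}$ that vanish outside $Q$, let $f=T_Lc$ be the interpolant of
Proposition~\ref{interp}, and put $u=\psi f$. Then $u=c$ on $\Z(L)$.

Expand $u\in C_c^\infty(\theta Q)$ in the Fourier basis of $\theta Q$. There are
$\nu(\theta^2a)$ coefficients with $|\omega|\leq\theta$, and they depend linearly on
$c$. So we can choose $c\neq0$ for which they all vanish, and normalize it so that
$\|f\|=1$. By Parseval's identity,
\[
\|u\|_0+\|\Delta_0^mu\|_0\leq2\,\theta^{2m-2N}\|\Delta_0^Nu\|_0.
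\]
Note that $\theta^{2m}\leq4^m$. Proposition~\ref{interp}, \eqref{PPsep} and
Lemma~\ref{flat} therefore give
\[
1=\|f\|\lesssim\|c\|_{\Z(L)}=\|u\|_{\Z(L)}\lesssim\|u\|+\|\Delta^mu\|
\lesssim\theta^{-2N}\|\Delta^Nu\|.
\]
On the other hand, $\|\Delta^Nu\|\leq1+C_N/a$ by \eqref{leibniz} and \eqref{low}. We
arrive at \eqref{absurd} again, and choosing $N$ and $a_0$ as before gives a
contradiction.
\end{proof}

\end{document}
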